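\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\J}{\mathcal J^a}
\newcommand{\JT}{\mathcal J^a_T}
\newcommand{\JTo}{\mathring{\mathcal J}^a_T}
\newcommand{\amin}{\underline a}
\newcommand{\unu}{\underline\nu}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title[Quasilinear parabolic equations on a junction]{Quasilinear parabolic equations on a junction with a nonlinear Neumann condition: a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ohavi's existence and uniqueness theorem for classical solutions of quasilinear parabolic equations on a bounded junction, with a nonlinear Neumann condition at the vertex. The solution is obtained as a limit of solutions of ordinary differential equations. No elliptic problem has to be solved, the bounds are explicit, and several of the original assumptions are removed.
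\end{abstract}
\maketitle

\section{Introduction}

This note is concerned with a junction made of $I$ edges, of lengths $a_1,\dots,a_I>0$, which meet at a vertex $0$. Given $T>0$, we look for $u=(u_1,\dots,u_I)$ such that, for every $i\in\{1,\dots,I\}$,
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu_i-\sigma_i(x,\partial_xu_i)\,\partial_x^2u_i+H_i(x,u_i,\partial_xu_i)=0
 &\text{in }(0,T)\times(0,a_i),\\
u_i(t,0)=u(t,0),\quad F\big(u(t,0),\partial_xu(t,0)\big)=0
 &\text{for }t\in[0,T],\\
u_i(t,a_i)=\phi_i(t)&\text{for }t\in[0,T],\\
u_i(0,x)=g_i(x)&\text{for }x\in[0,a_i].
\end{cases}
\end{equation}
Here $u(t,0)$ is the common value at the vertex and $\partial_xu(t,0)=(\partial_xu_i(t,0))_{1\le i\le I}$. The function $F$ is monotone and merely continuous. The model case is Kirchhoff's law, $F(r,p)=\sum_ip_i$.

Classical solutions on networks were obtained by von Below for linear problems \cite{B1} and for semilinear problems with dynamical vertex conditions \cite{B2}. Morfe \cite{Mo} uses the linear theory and a fixed point theorem to treat constant diffusion with the linear Kirchhoff law. He also studies monotone difference schemes for first order junction problems. For viscosity solutions we refer to Lions and Souganidis \cite{LS}, and to \cite{BLT,O2} for stationary second order equations with nonlinear vertex conditions.

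The classical solvability of \eqref{eq:main} is due to Ohavi \cite[Theorem 2.2]{O}. His method, taken up again in \cite{MO} for linear equations, is to discretize time. Each step is then a quasilinear elliptic problem on the junction, which is solved from the theory of the quasilinear Dirichlet problem by adjusting the value at the vertex. The gradient is estimated by barriers at the ends of the edges, and inside the edges by Bernstein's method, following \cite[Chapters 14 and 15]{GT}.

We discretize space instead, and let the value $U_0$ at the vertex move with a speed of order $nF$, where $n$ is the number of cells on an edge. Approximate solutions then exist by Peano's theorem. One maximum principle bounds all the velocities independently of $n$, and this bound is used twice. At the vertex, it forces $F\to0$. On the edges, it turns the equation into a discrete form of the inequality $|u''|\le K(1+|u'|)^2$, which bounds the slopes, up to both ends, by a telescoping product. The elliptic theory, the barriers and Bernstein's method are thus not needed, and neither are the growth conditions on the derivatives of the coefficients that the last of these requires. The only result on partial differential equations that we quote is the solvability of the linear Dirichlet problem on a rectangle, which serves for interior regularity.

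Several ingredients are borrowed. The method of lines is a classical tool for existence proofs on an interval, see Walter \cite{W}. The slope bound is a discrete version of Nagumo's argument \cite{N}; for earlier discrete versions see Gaines \cite{G}. From \cite{O} we keep the idea of estimating the time derivative before the gradient, the weight used in the comparison theorem, and the final appeal to linear regularity. Our contribution is the scheme \eqref{eq:scheme} and the way its estimates are closed.

Section \ref{sec:results} contains the statements, the slope bound and the proof of uniqueness. The scheme is introduced in Section \ref{sec:scheme}, and existence is proved in Section \ref{sec:parabolic}. The appendix recalls the linear regularity argument.

\section{Main results}\label{sec:results}

\subsection{Notations and preliminary results}

Let $\J$ be the union of the edges $[0,a_i]$, glued at $0$. Set $\amin=\min_ia_i$ and $\JT=[0,T]\times\J$, and let $\JTo$ be the disjoint union of the rectangles $Q_i=(0,T)\times(0,a_i)$. A function on $\J$ or $\JT$ is a family $(u_i)$ whose members agree at $x=0$. Regularity is understood edge by edge, and $\|\cdot\|$ is the supremum norm.

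Fix $\alpha\in(0,1)$. A function is of class $\cC^{\frac\alpha2,\alpha}$ if it is H\"older continuous with exponent $\frac\alpha2$ in $t$ and $\alpha$ in $x$. We write:
\begin{itemize}
\item $u\in\cC^{\frac\alpha2,1+\alpha}(\JT)$ if $u_i,\partial_xu_i\in\cC^{\frac\alpha2,\alpha}(\overline{Q_i})$ for every $i$;
\item $u\in\cC_b^{1+\frac\alpha2,2+\alpha}(\JTo)$ if, for every $i$, the functions $u_i,\partial_xu_i,\partial_x^2u_i,\partial_tu_i$ are bounded in $Q_i$ and of class $\cC^{\frac\alpha2,\alpha}$ on its compact subsets.
\end{itemize}
Replacing H\"older continuity by continuity defines $\cC^{0,1}(\JT)$ and $\cC_b^{1,2}(\JTo)$.

The following lemma will provide the gradient estimate.

\begin{Lemma}\label{lm:nagumo}
Let $\ell,K,M>0$ and $h=\ell/n$. Let $U_0,\dots,U_n\in[-M,M]$, and set $p_j=(U_{j+1}-U_j)/h$ for $0\le j<n$. Suppose that
\[
|p_{j'}-p_j|\le\min\big\{1,\;Kh(2+|p_j|)^2\big\}\qquad\text{whenever }|j'-j|=1.
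\]
Then $|p_k|\le(3+2M/\ell)\,e^{8KM}$ for every $k$.
\end{Lemma}

\begin{proof}
Set $L=3+2M/\ell$. Since $U$ can be replaced by $-U$, it is enough to consider an index $k$ with $p_k>L$. The average of the slopes is at most $2M/\ell$, so $p_l\le L$ for some $l$. Replacing $U_j$ by $-U_{n-j}$ reverses the order of the slopes, so we may assume that $l<k$. Take the largest such $l<k$. Then $p_j>L$ for $l<j\le k$, and $p_l\ge p_{l+1}-1>2$. For $l\le j<k$ we therefore have $2+|p_j|\le2p_j$, and
\[
p_{j+1}\le p_j(1+4Khp_j)\le p_j\,e^{4K(U_{j+1}-U_j)}.
\]
Multiplying these inequalities gives $p_k\le p_l\,e^{4K(U_k-U_l)}\le Le^{8KM}$.
\end{proof}

\subsection{Assumptions and main results}

The data are
\[
F\in\cC^0(\R\times\R^I),\quad \sigma_i\in\cC^1([0,a_i]\times\R),\quad
H_i\in\cC^1([0,a_i]\times\R^2),\quad \phi_i\in\cC^1([0,T]),
\]
and a function $g$ on $\J$ such that $g_i\in\cC^1([0,a_i])\cap\cC^2((0,a_i))$, with $g_i''$ bounded.

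\begin{center}\textbf{Assumption $(\mathcal A)$}\end{center}
There are constants $m\ge2$, $\unu>0$, $C_H\ge0$ and a nondecreasing function $\mu$ such that, for all $i$ and all values of the variables:
\begin{itemize}
\item[(i)] $F(r,p)<F(r',p')$ if $r>r'$ and $p_k<p'_k$ for every $k\in\{1,\dots,I\}$;
\item[(ii)] $\sigma_i(x,p)\ge\unu(1+|p|)^{m-2}$;
\item[(iii)] $|H_i(x,r,p)|\le\mu(|r|)(1+|p|)^m$;
\item[(iv)] $\partial_rH_i(x,r,p)\ge-C_H$;
\item[(v)] $F(g(0),\partial_xg(0))=0$ and $g_i(a_i)=\phi_i(0)$.
\end{itemize}
By (i) and continuity, $F$ is nonincreasing in $r$ and nondecreasing in each $p_k$.

Assumption $(\mathcal P)$ of \cite{O} implies $(\mathcal A)$. The first argument of $F$ is there a vector of $\R^I$, but only the vectors $(r,\dots,r)$ enter the problem, and each of the two alternatives in $(\mathcal P)$(i) gives (i). Conditions (ii)--(v) are part of $(\mathcal P)$. We do not use the upper bounds that $(\mathcal P)$ imposes on $\sigma_i$, $|\partial_x\sigma_i|$, $|\partial_p\sigma_i|$, $|\partial_xH_i|$, $|\partial_pH_i|$ and $\partial_rH_i$.

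Define
\begin{align*}
M_0&=\max_i\Big\{\big\|\sigma_i(\cdot,g_i')g_i''-H_i(\cdot,g_i,g_i')\big\|+\|\phi_i'\|\Big\},
&\Lambda&=(M_0+1)e^{(C_H+1)T},\\
M_1&=\|g\|+(1+T)\Lambda,
&K&=(M_1+\mu(M_1))/\unu,\\
M_2&=\|\partial_xg\|+(4+2M_1/\amin)\,e^{8KM_1},
&M_3&=K(1+M_2)^2.
\end{align*}

\begin{Theorem}\label{th:main}
Under $(\mathcal A)$, problem \eqref{eq:main} has exactly one solution $u$ in the class
$\cC^{\frac\alpha2,1+\alpha}(\JT)\cap\cC_b^{1+\frac\alpha2,2+\alpha}(\JTo)$. It satisfies
\begin{equation}\label{eq:bounds}
\|u\|\le M_1,\qquad\|\partial_tu\|\le M_1,\qquad\|\partial_xu\|\le M_2,\qquad\|\partial_x^2u\|\le M_3,
\end{equation}
and, for all $i$, all $t,t'\in[0,T]$ and all $x\in[0,a_i]$,
\begin{equation}\label{eq:holder}
|\partial_xu_i(t,x)-\partial_xu_i(t',x)|\le\big(2M_1+2M_3+4M_2/\amin\big)\,|t-t'|^{1/2}.
\end{equation}
In particular, the norm of $u$ in $\cC^{\frac\alpha2,1+\alpha}(\JT)$ is bounded in terms of $\alpha,M_1,M_2,M_3$ and the domain.
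\end{Theorem}

This contains \cite[Theorem 2.2]{O}, where the dependence of the constants on the domain $\JT$ is left implicit. That dependence cannot be avoided: for $I=1$, $\sigma_1=1$, $H_1=0$, $F(r,p)=-r$, $g=0$ and $\phi_1(t)=t$, one has $\|u\|\ge T$ and $\|\partial_xu\|\ge T/a_1$.

Uniqueness follows from a comparison theorem. Its proof is that of \cite[Theorem 2.4]{O}, and we include it in condensed form.

\begin{Definition}
A function $u\in\cC^{0,1}(\JT)\cap\cC_b^{1,2}(\JTo)$ is a supersolution if
\[
\partial_tu_i-\sigma_i(x,\partial_xu_i)\,\partial_x^2u_i+H_i(x,u_i,\partial_xu_i)\ge0\quad\text{in each }Q_i,
\]
and $F(u(t,0),\partial_xu(t,0))\le0$ for $0<t<T$. It is a subsolution if the opposite inequalities hold.
\end{Definition}

\begin{Theorem}\label{th:comparison}
Under $(\mathcal A)$, let $u$ be a supersolution and $v$ a subsolution. If $v\le u$ at $t=0$ and at the ends $x=a_i$, then $v\le u$ on $\JT$.
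\end{Theorem}

\begin{proof}
Let $w=v-u$. The coefficients are locally Lipschitz, and $u,v$ are bounded together with their derivatives. Hence there is a constant $C$ such that, in each $Q_i$,
\[
\partial_tw_i\le\sigma_i(x,\partial_xv_i)\,\partial_x^2w_i+C(|w_i|+|\partial_xw_i|),
\qquad 0<\sigma_i(x,\partial_xv_i)\le C.
\]
Fix $\lambda>3C$ and $T'<T$, and suppose that $e^{x-\lambda t}w$ has a positive maximum on $[0,T']\times\J$. It is attained at a point $(t,x)$ of some edge $i$, with $t>0$ and $x<a_i$.

If $x>0$, then at this point $\partial_tw_i\ge\lambda w_i$, $\partial_xw_i=-w_i$ and $\partial_x^2w_i\le w_i$. This gives $\lambda\le3C$, which is false. If $x=0$, then $\partial_xw_k(t,0)\le-w(t,0)<0$ for every $k$, and (i) gives the contradiction
\[
0\le F(v(t,0),\partial_xv(t,0))<F(u(t,0),\partial_xu(t,0))\le0.
\]
So $w\le0$ for $t\le T'$, and we let $T'\to T$.
\end{proof}

\section{The discretized problem}\label{sec:scheme}

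From now on $(\mathcal A)$ is in force. For $n\ge2$, let $h_i=a_i/n$ and $x_{i,j}=jh_i$, $0\le j\le n$. The nodes $(i,0)$ are identified with the vertex, the nodes $(i,n)$ are the \emph{ends}, and the other nodes are \emph{interior}. To a function $U=(U_{i,j})$ on the nodes, with value $U_0$ at the vertex, we associate its slopes and second differences
\[
p_{i,j}=\frac{U_{i,j+1}-U_{i,j}}{h_i}\quad(0\le j<n),\qquad
S_{i,j}=\frac{p_{i,j}-p_{i,j-1}}{h_i}\quad(0<j<n).
\]
At an interior node we average the differential operator over the slopes between the left slope $p$ and the right slope $q$. That is, we set
\[
G_i(x,r,p,q)=\frac1{h_i}\int_p^q\sigma_i(x,\xi)\,d\xi-\int_0^1H_i\big(x,r,p+\theta(q-p)\big)\,d\theta.
\]
The scheme is the system of ordinary differential equations
\begin{equation}\label{eq:scheme}
\begin{cases}
\dot U_{i,j}=G_i(x_{i,j},U_{i,j},p_{i,j-1},p_{i,j}),&0<j<n,\\
\dot U_0=n\big(F(U_0,p_{1,0},\dots,p_{I,0})-\varepsilon_n\big),\\
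\dot U_{i,n}=\phi_i'(t),\\
U_{i,j}(0)=g_i(x_{i,j}),&0\le j\le n.
\end{cases}
\end{equation}
Here $\varepsilon_n$ is the value of $F(U_0,p_{1,0},\dots,p_{I,0})$ at $t=0$, so that $\dot U_0(0)=0$. By (v) and the continuity of $F$, we have $\varepsilon_n\to0$.

If the node $z$ is not an end, we write its equation as $\dot U_z=\Phi_z(U)$. Let $\mathcal B_n$ be the set of those $U$ for which
\begin{equation}\label{eq:box}
|U_{i,j}|\le M_1\quad\text{and}\quad|p_{i,j}|\le M_2\qquad\text{for all }i,j.
\end{equation}

\begin{Lemma}\label{lm:scheme}
For all large $n$, the following hold.
\begin{itemize}
\item[(a)] For every $U$ and every interior node $(i,j)$, there is $\xi$ between $p_{i,j-1}$ and $p_{i,j}$ such that
\[
\Phi_{i,j}(U)=\sigma_i(x_{i,j},\xi)\,S_{i,j}-H_i(x_{i,j},U_{i,j},\xi).
\]
\item[(b)] If $V,W\in\mathcal B_n$ and $V-W$ attains a positive maximum at a node $z$ which is not an end, then $\Phi_z(V)-\Phi_z(W)\le C_H(V_z-W_z)$.
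\item[(c)] The initial velocity in \eqref{eq:scheme} satisfies $\|\dot U(0)\|\le M_0+1$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Substitute $\xi=p+\theta(q-p)$ in the first integral, so that $G_i$ becomes a single integral over $\theta\in[0,1]$, and apply the mean value theorem.

(b) Take $n$ so large that, for every $i$, $|\partial_pH_i|\le\unu/h_i$ on $[0,a_i]\times[-M_1,M_1]\times[-M_2,M_2]$. Since $\sigma_i\ge\unu$, differentiation gives
\[
\partial_pG_i\le0,\qquad\partial_qG_i\ge0,\qquad\partial_rG_i\le C_H
\qquad\text{for }|r|\le M_1,\ |p|,|q|\le M_2.
\]
If $z$ is interior, the left slope of $V$ at $z$ is at least that of $W$, and its right slope is at most that of $W$. The claim follows. If $z$ is the vertex, then $V_0>W_0$ and each slope $p_{i,0}$ of $V$ is at most that of $W$. So $\Phi_0(V)\le\Phi_0(W)$, by the monotonicity of $F$.

(c) The initial velocity vanishes at the vertex, and is at most $M_0$ in modulus at the ends. At an interior node, Rolle's theorem gives $S_{i,j}(0)=g_i''(y)$ for some $y\in(x_{i,j-1},x_{i,j+1})$. The two adjacent slopes are values of the Lipschitz function $g_i'$ on the same interval. So in (a) we have $\xi=g_i'(y)+O(1/n)$, and since $g_i''$ is bounded,
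\[
\dot U_{i,j}(0)=\sigma_i(y,g_i'(y))\,g_i''(y)-H_i(y,g_i(y),g_i'(y))+O(1/n),
\]
uniformly in $i,j$.
\end{proof}

\section{The parabolic problem}\label{sec:parabolic}

\subsection{Estimates on the scheme}

\begin{Proposition}\label{pr:estimates}
For all large $n$, the system \eqref{eq:scheme} has a $\cC^1$ solution on $[0,T]$ such that
\[
|U_{i,j}|\le M_1,\qquad|\dot U_{i,j}|\le M_1,\qquad|p_{i,j}|\le M_2,\qquad|S_{i,j}|\le M_3.
\]
\end{Proposition}

\begin{proof}
Take $n$ so large that Lemma \ref{lm:scheme} applies and $M_3h_i\le1$ for all $i$. The right-hand side of \eqref{eq:scheme} is continuous. By Peano's theorem there is a maximal solution $U$, which is either defined on $[0,T]$ or unbounded. The inequalities \eqref{eq:box} are strict at $t=0$. Let $\tau>0$ be the first time at which one of them becomes an equality, and let $\tau=T$ if this never happens. Then $U$ is defined on $[0,\tau]$, with values in $\mathcal B_n$. We prove the estimates on $[0,\tau]$ and show that \eqref{eq:box} remains strict there. This forces $\tau=T$.

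\smallskip
\textbf{Step 1: velocities.} Let $\lambda=C_H+1$ and $0<s<\tau$. Consider the maximum of
\[
e^{-\lambda t}\,|U_z(t+s)-U_z(t)|
\]
over all nodes $z$ and all $t\in[0,\tau-s]$. Suppose that it is positive and is attained at $(t,z)$, where $t>0$ and $z$ is not an end. Call $V$ and $W$ the two functions $U(\cdot+s)$ and $U$, in the order for which $V_z(t)>W_z(t)$. Maximality in time and Lemma \ref{lm:scheme}(b) give, at time $t$,
\[
\lambda(V_z-W_z)\le\dot V_z-\dot W_z=\Phi_z(V)-\Phi_z(W)\le C_H(V_z-W_z),
\]
which is impossible. So the maximum is zero, or is attained at $t=0$ or at an end. Consequently
\[
\|U(t+s)-U(t)\|\le e^{\lambda T}\max\big\{\|U(s)-U(0)\|,\,M_0s\big\}\qquad(0\le t\le\tau-s).
\]
Divide by $s$, let $s\to0$ and use Lemma \ref{lm:scheme}(c). Since $\dot U$ is continuous, we obtain on $[0,\tau]$
\[
\|\dot U\|\le\Lambda\le M_1,\qquad\|U\|\le\|g\|+T\Lambda<M_1.
\]

\smallskip
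\textbf{Step 2: slopes.} Fix $t\in[0,\tau]$. By Step 1, Lemma \ref{lm:scheme}(a), (ii) and (iii),
\[
|S_{i,j}|\le\frac{M_1+\mu(M_1)(1+|\xi|)^m}{\unu(1+|\xi|)^{m-2}}\le K(1+|\xi|)^2
\]
for some $\xi$ between $p_{i,j-1}$ and $p_{i,j}$. As $|\xi|\le M_2$, this gives first $|S_{i,j}|\le M_3$, and so $|p_{i,j}-p_{i,j-1}|\le1$. It follows that $|\xi|\le1+|p|$, where $p$ is either of the two slopes. The same inequality now gives
\[
|p_{i,j}-p_{i,j-1}|\le Kh_i(2+|p|)^2.
\]
Lemma \ref{lm:nagumo} applies on each edge, and yields $|p_{i,j}|\le(3+2M_1/a_i)\,e^{8KM_1}<M_2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}
By Theorem \ref{th:comparison}, it remains to construct a solution satisfying \eqref{eq:bounds} and \eqref{eq:holder}. Let $u^n$ be the piecewise affine interpolation in $x$ of the solution given by Proposition \ref{pr:estimates}. It is bounded by $M_1$, $M_1$-Lipschitz in $t$ and $M_2$-Lipschitz in $x$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $\JT$ to a function $u$ with the same properties. The limit is continuous at the vertex, $u(0,\cdot)=g$, and $u_i(t,a_i)=\phi_i(t)$ by (v). When working on a single edge we omit the index $i$.

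\smallskip
\textbf{Step 1: convergence of the slopes.} Let $P^n(t,x)=p_j(t)$ for $x\in[x_j,x_{j+1})$, and $P^n(t,a)=p_{n-1}(t)$. The bound on $S_j$ gives
\begin{equation}\label{eq:lip}
|P^n(t,x)-P^n(t,y)|\le M_3(|x-y|+h).
\end{equation}
Averaging over $y$ between $x$ and $x+\delta$, where $\delta\ne0$ and $x+\delta\in[0,a]$, we get
\begin{equation}\label{eq:quotient}
\Big|P^n(t,x)-\frac{u^n(t,x+\delta)-u^n(t,x)}{\delta}\Big|\le M_3(|\delta|+h).
\end{equation}
If $|\delta|\le a/2$, then at each $x$ at least one sign of $\delta$ is admissible. Hence
$\limsup_{n,n'\to\infty}\|P^n-P^{n'}\|\le2M_3|\delta|$ for arbitrarily small $|\delta|$, and $P^n$ converges uniformly on $[0,T]\times[0,a]$. Passing to the limit in \eqref{eq:quotient} and \eqref{eq:lip}, we see that $\partial_xu$ exists up to the boundary, equals $\lim P^n$, and is $M_3$-Lipschitz in $x$. We also obtain
\[
|\partial_xu(t,x)-\partial_xu(t',x)|\le2M_3\delta+2M_1|t-t'|/\delta\qquad(0<\delta\le\amin/2).
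\]
If $|t-t'|^{1/2}\le\amin/2$, the choice $\delta=|t-t'|^{1/2}$ proves \eqref{eq:holder}. Otherwise \eqref{eq:holder} follows from $|\partial_xu|\le M_2$. Thus $u\in\cC^{\frac\alpha2,1+\alpha}(\JT)$.

\smallskip
\textbf{Step 2: the vertex condition.} By \eqref{eq:scheme} and the bound on $\dot U_0$,
\[
|F(U_0,p_{1,0},\dots,p_{I,0})|\le|\varepsilon_n|+M_1/n\qquad\text{on }[0,T].
\]
Step 1 and the continuity of $F$ give $F(u(t,0),\partial_xu(t,0))=0$ for all $t\in[0,T]$.

\smallskip
\textbf{Step 3: the equation.} On $Q=(0,T)\times(0,a)$, set
\[
b=\sigma(x,\partial_xu),\qquad f=-H(x,u,\partial_xu).
\]
By Step 1, these functions belong to $\cC^{\frac\alpha2,\alpha}(\overline Q)$ and are Lipschitz in $x$, uniformly in $t$. For $x\in[x_j,x_{j+1})$ and $0<j<n$, let
\[
\bar u^n(t,x)=U_j(t),\qquad S^n(t,x)=S_j(t)=\frac{P^n(t,x)-P^n(t,x-h)}h.
\]
We have $\bar u^n\to u$ and $P^n\to\partial_xu$ uniformly, and the number $\xi$ in Lemma \ref{lm:scheme}(a) is within $M_3h$ of $p_j$. Since $|S^n|\le M_3$, that lemma shows that
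\begin{equation}\label{eq:residual}
\partial_t\bar u^n-b\,S^n-f\longrightarrow0\qquad\text{uniformly on compact subsets of }Q.
\end{equation}
Moreover $\partial_t\bar u^n\to\partial_tu$ and $S^n\to\partial_x^2u$ in the sense of distributions. Both sequences are bounded, so they also converge against continuous functions with compact support in $Q$, such as $b\psi$ with $\psi\in\cC_c^\infty(Q)$. Testing \eqref{eq:residual} against $\psi$ gives
\[
\partial_tu-b\,\partial_x^2u=f\qquad\text{almost everywhere in }Q.
\]
By interior regularity for this linear equation (Lemma \ref{lm:linear}), $u$ is of class $\cC^{1+\frac\alpha2,2+\alpha}$ on compact subsets of $Q$. So the equation holds at every point, and the Lipschitz bounds obtained above are the bounds \eqref{eq:bounds}. In particular $u\in\cC_b^{1+\frac\alpha2,2+\alpha}(\JTo)$.
\end{proof}

\appendix
\section{The linear problem}

Let $Q=(0,T)\times(0,\ell)$, and let $b\in\cC^{\frac\alpha2,\alpha}(\overline Q)$ satisfy $b\ge\unu>0$. We use the following case of \cite[Chapter IV, Theorem 5.2]{LSU}.

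\begin{quote}
If $\tilde f\in\cC^{\frac\alpha2,\alpha}(\overline Q)$ vanishes at $(0,0)$ and $(0,\ell)$, then the equation $\partial_tv-b\,\partial_x^2v=\tilde f$ has a solution $v\in\cC^{1+\frac\alpha2,2+\alpha}(\overline Q)$ which vanishes for $t=0$ and for $x\in\{0,\ell\}$.
\end{quote}

The next lemma is a standard consequence. The corresponding step in \cite{O} is a reference to \cite[Chapter III, \S12]{LSU}.

\begin{Lemma}\label{lm:linear}
Let $u$ be Lipschitz on $\overline Q$, and let $\partial_xu,f\in\cC^{\frac\alpha2,\alpha}(\overline Q)$. Suppose that $\partial_xu$ and $b$ are Lipschitz in $x$, uniformly in $t$, and that $\partial_tu-b\,\partial_x^2u=f$ almost everywhere. Then $u$ is of class $\cC^{1+\frac\alpha2,2+\alpha}$ on compact subsets of $Q$.
\end{Lemma}

\begin{proof}
Take $\zeta\in\cC_c^\infty(Q)$, and let $v$ be the solution above for
\[
\tilde f=\zeta f+(\partial_t\zeta-b\,\partial_x^2\zeta)\,u-2b\,\partial_x\zeta\,\partial_xu.
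\]
The Lipschitz function $w=\zeta u-v$ vanishes for $t=0$ and for $x\in\{0,\ell\}$, and $\partial_tw=b\,\partial_x^2w$ almost everywhere. Integration by parts gives, for almost every $t$,
\[
\frac d{dt}\int_0^\ell w^2\,dx=-2\int_0^\ell\big(b\,(\partial_xw)^2+\partial_xb\;w\,\partial_xw\big)\,dx
\le\frac{\|\partial_xb\|_{L^\infty}^2}{2\unu}\int_0^\ell w^2\,dx.
\]
By Gronwall's lemma $w=0$. Thus $\zeta u=v\in\cC^{1+\frac\alpha2,2+\alpha}(\overline Q)$ for every $\zeta$.
\end{proof}

\end{document}
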